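# Pointwise Aronson–Bénilan estimates and convergence rates in the Hele-Shaw limit of tumor growth with nutrient

Claude

*Autonomous unpublished manuscript*

**Abstract.** David and Perthame proved the complementarity relation for the stiff-pressure limit γ → ∞ of a tumor growth model with nutrient, using an $L^3$ Aronson–Bénilan estimate and compactness. We prove the Aronson–Bénilan estimate in $L^\infty$, in every dimension and for growth rates that change sign. We then replace compactness by explicit error bounds. For BV data, the density, pressure and nutrient converge in $L^1$ at rate $\gamma^{-1/2}\log\gamma$. Without necrosis the rate is $\gamma^{-1}\log\gamma$, which is optimal. The squared $L^2$ error of the pressure gradient obeys the same bounds.

## 1. Introduction

### 1.1. The model

For $d\ge1$ and $\gamma\ge2$, let $(n,p,c)=(n_\gamma,p_\gamma,c_\gamma)$ solve, in $\mathbb R^d\times(0,\infty)$,

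$$
\begin{aligned}
&\partial_t n-\operatorname{div}(n\nabla p)=F:=nG(p,c),\qquad p=n^\gamma,\\
&\partial_t c-\Delta c=f:=(c_B-c)K(p)-nH(c).
\end{aligned}\tag{1}
$$

The functions $G,H,K$ are smooth and satisfy

$$
G_p\le-\beta<0,\quad G_c\ge0,\quad G(p_H,c_B)\le0,\quad H,K\ge0,\quad H(0)=0. \tag{2}
$$

By enlarging $p_H$ we may assume $p_H\ge1$. The initial data satisfy

$$
0\le p^0_\gamma\le p_H,\quad \operatorname{supp}n^0_\gamma\subset B_{R_0},\quad 0\le c^0_\gamma\le c_B,\quad c^0_\gamma-c_B\in L^1. \tag{3}
$$

We assume (2) and (3) throughout. They are weaker than the hypotheses of the main theorem of [DP], which also bound derivatives of the data. We write

$$Q_T=\mathbb R^d\times(0,T),\qquad w=w_\gamma=\Delta p+G(p,c).$$

Some statements improve in the absence of necrosis, by which we mean

$$
G(0,c_\gamma)\ge\sigma>0\quad\text{in }Q_T,\ \text{for all }\gamma. \tag{P}
$$

The maximum principle gives $c_\gamma\ge e^{-Lt}\inf c_\gamma^0$, with $L=p_H^{1/2}\max_{[0,c_B]}|H'|$. So (P) holds if $c^0_\gamma\ge\underline c$ and $G(0,\underline ce^{-LT})>0$. It holds for all $T$ in the purely mechanical model $G=G(p)$, $G(0)>0$.

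Constants $C$ depend only on $d,T,R_0,p_H,c_B,G,H,K$, and on $\sigma$ when (P) is assumed.

### 1.2. Previous results

Perthame, Quirós and Vázquez [PQV] proved convergence to the unique weak solution of the system formed by the two evolution equations in (1) and

$$0\le n_\infty\le1,\qquad p_\infty(1-n_\infty)=0.\tag{4}$$

David and Perthame [DP, Theorem 1.1] proved that $(w_\gamma)_-$ is bounded in $L^3$ locally in space, that $\nabla p_\gamma$ is bounded in $L^4(Q_T)$, and that

$$p_\infty\big(\Delta p_\infty+G(p_\infty,c_\infty)\big)=0\quad\text{in }\mathcal D'.\tag{5}$$

The exponent 4 is sharp [DP, CKM]. Other qualitative approaches to (5), for related models, are in [GKM, LX].

*Aronson–Bénilan estimates.* Pointwise bounds of the type introduced in [AB] are known for $G=G(p)$ [PQV]. They are also known for prescribed regular sources under a strict positivity condition [TZ, Proposition 3.1]. Integral versions are studied in [BPS].

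With a nutrient, the obstruction is that parabolic theory bounds $\partial_tc$ only in BMO. For the related model $G=c$, with $c$ bounded below by a positive constant, Collins, Jacobs and Kim [CJK] proved exponential integrability of $\gamma w_-$. For the limit problem of that model, Collins, Kim and Munoz [CKM] obtained $\partial_tc\in L^4_tL^\infty_x$ when $d\le3$. I know of no earlier pointwise bound for (1) that is uniform in $\gamma$.

*Rates.* David, Dębiec and Perthame [DDP] treated a prescribed growth rate $g(x,t)$ and a drift. They obtained the rate $\gamma^{-1/2}$ for the density in $\dot H^{-1}$, and $\gamma^{-1/4}$ in $L^1$ for compactly supported, well-prepared BV data. In their Section 5 they list as open problems the optimal rate, a rate for the pressure, and pressure-dependent growth.

Without growth, the rate $\gamma^{-1/2}$ is known in the Wasserstein distance [DMS, CGS]. The rate $\gamma^{-1}$ is known for stationary states [DMS, PS].

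### 1.3. New results

Set $\ell(t)=\log\gamma+1/t$.

**Theorem 1 (pointwise Aronson–Bénilan estimate).**

(a) For every $\kappa\in(0,1]$,
$$
w\ge-C\,\frac{\kappa+\ell(t)/\gamma}{p+\kappa}\quad\text{in }\mathcal D'(Q_T).
$$
In particular, taking $\kappa=1$ and $\kappa=1/\gamma$,
$$
w\ge-C\Big(1+\frac1{\gamma t}\Big)\ \text{ in }Q_T,\qquad pw\ge-\frac{C\ell(t)}\gamma\ \text{ in }Q_T\cap\{p>0\}. \tag{6}
$$

(b) If $\Delta p^0_\gamma\ge-C_0$ and $\|c^0_\gamma\|_{W^{2,\infty}}\le C_0$, then $w\ge-C$ in all of $Q_T$, with $C$ depending also on $C_0$.

(c) Under (P), $w\ge-C\ell(t)/\gamma$ in $Q_T$.

The first bound in (6) cannot tend to zero in general. Outside the support of $p$ we have $w=G(0,c)$, which may be negative.

Now suppose, as in [DP], that
$$e_\gamma:=\|n^0_\gamma-n^0\|_{L^1}+\|c^0_\gamma-c^0\|_{L^1}\to0 .$$
Let $\omega(\eta)=\sup_{|z|\le\eta}\|n^0(\cdot+z)-n^0\|_{L^1}$, and define

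$$
\mathcal E_\gamma=e_\gamma+\omega(\gamma^{-2})+\mu_\gamma,\qquad
\mu_\gamma=\begin{cases}\gamma^{-1/2}\log\gamma&\text{in general},\\ \gamma^{-1}\log\gamma&\text{under (P)}.\end{cases}
$$

If $n^0\in BV$, then $\omega(\gamma^{-2})=O(\gamma^{-2})$ is negligible.

**Theorem 2 (rate of convergence).** The whole family converges to a limit that solves the two evolution equations in (1) and satisfies (4) and (5). Moreover,

$$
\begin{aligned}
&\sup_{t\le T}\big(\|n_\gamma-n_\infty\|_{L^1(\mathbb R^d)}+\|c_\gamma-c_\infty\|_{L^1(\mathbb R^d)}\big)\\
&\qquad+\|p_\gamma-p_\infty\|_{L^1(Q_T)}+\|\nabla p_\gamma-\nabla p_\infty\|^2_{L^2(Q_T)}\le C\mathcal E_\gamma .
\end{aligned}
$$

Under the full hypotheses of [DP], interpolation with their $L^4$ bound gives
$$\|\nabla p_\gamma-\nabla p_\infty\|_{L^q(Q_T)}=O\big(\mathcal E_\gamma^{(4-q)/(2q)}\big),\qquad 2\le q<4 .$$

**Theorem 3 (optimality).**

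(a) Whenever $p_\infty\not\equiv0$ in $Q_T$, we have $\liminf_{\gamma\to\infty}\gamma\|n_\gamma-n_\infty\|_{L^1(Q_T)}>0$.

(b) Suppose $G(0,c_Be^{-LT})>0$. For every large $\gamma$ there is a set $A_\gamma\subset B_2$ with the following property. For the data $(\mathbf 1_{A_\gamma},c_B)$, used for all exponents, (P) holds and
$$e_\gamma+\omega(\gamma^{-2})\le \frac C\gamma,\qquad \|n_\gamma(T)-n_\infty(T)\|_{L^1}\ge \frac{\log\gamma}{C\gamma} .$$

So under (P) the power of $\gamma$ is optimal for every datum with nontrivial pressure. The logarithm cannot be removed from Theorem 2, whose constant is uniform in the data. I do not know whether the rate without (P) is optimal, or whether the logarithm in Theorem 1 is needed.

*Methods.* For Theorem 1 we subtract from $w$ a very small corrector that cancels the unbounded part of $\partial_tc$. It is built by freezing the diffusivity $\gamma p$, in the spirit of Levi's parametrix.

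Theorem 2 uses Kuznetsov's doubling of variables [Ku]. Second-order terms are treated in the spirit of [Ca, CG], and errors in divergence form in the spirit of [BP]. The new ingredients are an exact matching of the two diffusion laws above a very low level, and the use of the $L^1$ dissipation to control the pressure gradient.

## 2. Preliminaries

Let $\bar G=\max|G|$ on $[0,p_H]\times[0,c_B]$. Put
$$\phi_\gamma(\xi)=\tfrac\gamma{\gamma+1}\xi^{\gamma+1},\qquad v=\phi_\gamma(n).$$
Then $\partial_tn=\Delta v+F$ and $\nabla v=n\nabla p$. Since $p|\log p|$ is bounded,

$$p|1-n|+|p-v|\le C/\gamma.\tag{7}$$

We use the following standard facts for fixed $\gamma$; see [V, DB, LSU] and [DP, Section 2].

- The weak solution satisfies $0\le p\le p_H$ and $0\le c\le c_B$, and $n,\,c-c_B\in C([0,\infty);L^1)$.
- The density is continuous for $t>0$ and is a classical solution in $\{n>0\}$.
- For given $c$, bounded solutions of the density equation obey the comparison principle. They depend continuously in $L^1_{\rm loc}$ on the initial datum and on $c$.
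- The pressure satisfies the energy inequality
$$(\gamma-1)\int_0^t\|\nabla p\|_{L^2}^2\le\|p^0\|_{L^1}+\gamma\bar G\int_0^t\|p\|_{L^1}.\tag{8}$$

**The nutrient.** We have $|f|\le C$ and $c(t)=e^{t\Delta}c^0+\int_0^te^{s\Delta}f(t-s)\,ds$. As operators on $L^\infty$,
$$\|\nabla e^{t\Delta}\|\le Ct^{-1/2},\qquad \|\Delta e^{t\Delta}\|\le C/t,\qquad \|e^{(t+s)\Delta}-e^{t\Delta}\|\le C\min(1,s/t).$$
Hence, on bounded time intervals,

$$
|\nabla c|\le \frac C{\sqrt t},\qquad |c(x,t+s)-c(x,t)|\le C\Big(\frac st+s\log\big(2+\tfrac1s\big)\Big). \tag{9}
$$

Using (9) for $s\le t/2$, and the boundedness of $c$ for $s>t/2$, we get

$$
|c(x,t)-c(y,t-s)|\le C\,\frac{|x-y|+\sqrt s}{\sqrt t},\qquad0<s<t. \tag{10}
$$

**A barrier.** Given $r>0$, let $\tau=3r^2/(2dp_H\gamma)$ and $k(t)=\bar G+\frac1{\gamma(t+\tau)}$. Define

$$
\Pi=\frac{k(t)}{2d}\big(R(t)^2-|x|^2\big)_+,\qquad R(t)=2re^{\bar Gt/d}\Big(1+\frac t\tau\Big)^{1/(\gamma d)}. \tag{11}
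$$

Then $R'=kR/d$ and $k'\ge\gamma k(\bar G-k)$. It follows that
$$\partial_t\Pi\ge\gamma\Pi(\Delta\Pi+\bar G)+|\nabla\Pi|^2\quad\text{in }\{\Pi>0\}.$$
Since $\phi_\gamma(\Pi^{1/\gamma})$ is $C^1$, the function $\Pi^{1/\gamma}$ is a weak supersolution of the density equation. Also $\Pi(\cdot,0)\ge p_H$ on $B_r$.

Take $r=R_0$. We obtain a ball $\Omega$, independent of $\gamma$, that contains the 1-neighborhood of $\operatorname{supp}n(t)$ for all $t\le T+1$.

## 3. Proof of Theorem 1

### Step 1. Reduction to smooth solutions

Mollify $c$, $c^0$ and $f$ in space at scale $\varepsilon$. This preserves the equation $\partial_tc-\Delta c=f$, the bounds on $c$ and $f$, and (P). Replace $p^0$ by $(1-\varepsilon)$ times its mollification plus $\varepsilon p_H$, and solve the density equation with the mollified $c$. The hypotheses of (b) are also preserved.

The new pressure lies between $\varepsilon p_He^{-\gamma\bar Gt}$ and $p_H$, so its equation is uniformly parabolic. Thus $p$ and $c$ are $C^1$ in time with values in $C^j_b(\mathbb R^d)$, for every $j$. As $\varepsilon\to0$ they converge boundedly in $L^1_{\rm loc}$ to the original functions, and the distributional inequalities of Theorem 1 pass to the limit.

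It therefore suffices to treat these smooth solutions, with constants independent of $\varepsilon$. The only quantitative information on $f$ that we use is $|f|\le C$.

### Step 2. The equation for $w$

Let $\mathcal L=\partial_t-\gamma p\Delta-2(\gamma+1)\nabla p\cdot\nabla$. From $\partial_tp=\gamma pw+|\nabla p|^2$ we compute

$$\mathcal Lp=\gamma pG-(2\gamma+1)|\nabla p|^2,\tag{12}$$

$$
\mathcal Lw=\gamma w(w-G+pG_p)+2|D^2p|^2-G_p|\nabla p|^2-2G_c\nabla p\cdot\nabla c+G_c\partial_tc .
$$

By (2), (9) and Young's inequality,

$$
\mathcal Lw\ge\gamma w(w-G+pG_p)+\frac\beta2|\nabla p|^2-\frac Ct+G_c\partial_tc. \tag{13}
$$

### Step 3. The corrector

**Lemma 4.** There is a $C^{2,1}$ function $Z$ such that
$$|Z|\le C\gamma^{-6},\qquad |\mathcal LZ-G_c(p,c)\partial_tc|\le\frac\beta2|\nabla p|^2+C\ell(t).$$

*Proof.* Let $\lambda=\Lambda\gamma^6$, where $\Lambda\ge1$ is fixed at the end. Until then, constants do not depend on $\Lambda$. For $a>0$ define

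$$
I_ah(t)=\int_0^te^{-\lambda s}e^{as\Delta}h(t-s)\,ds,
$$
$$
P_a=\frac{aI_a-I_1}{a-1}=\int_0^1\partial_\alpha(\alpha I_\alpha)\big|_{\alpha=1+\vartheta(a-1)}\,d\vartheta .
$$

The last expression defines $P_a$ smoothly across $a=1$. We have
$$(\lambda+\partial_t-a\Delta)I_ah=h,\qquad (\lambda+\partial_t-a\Delta)I_1h=ah-(a-1)(\lambda+\partial_t)I_1h .$$
Therefore

$$(\lambda+\partial_t-a\Delta)P_ah=(\lambda+\partial_t)I_1h=h+\Delta I_1h.\tag{14}$$

*Operator bounds.* All operator norms are on $L^\infty(Q_T)$. Scaling of the heat kernel gives $\|a^k\partial_a^k\nabla^je^{as\Delta}\|\le C(as)^{-j/2}$. So, for $j\le1$ and $k\le3$,
$$\|\partial_a^k\nabla^j(aI_a)\|\le C\lambda^{j/2-1}a^{1-k-j/2}.$$
Use the quotient formula for $P_a$ when $a\le\frac12$, and the integral formula when $a\ge\frac12$. For $j\le1$ and $k\le2$ this gives

$$
\|\partial_a^k\nabla^jP_a\|\le C\lambda^{j/2-1}\big(1+\min(a,1)^{1-k-j/2}\big). \tag{15}
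$$

*Freezing the pressure.* For a parameter $q\in(0,p_H]$, set
$$b(x,t)=G_c(q,c(x,t)),\qquad \Xi(x,t;q)=P_{\gamma q}(bf)(x,t).$$
The function $bf$ and its first two $q$-derivatives are bounded. So (15) yields

$$
\lambda|\Xi|\le C,\qquad |\Xi_q|+q|\Xi_{qq}|+|\nabla\Xi|+q|\nabla\Xi_q|\le \frac{C\gamma^2}{\sqrt\lambda}=\frac{C}{\gamma\sqrt\Lambda}. \tag{16}
$$

Let $\Gamma_s$ be the heat kernel. By (14) and Duhamel's formula for $c$,

$$
\begin{aligned}
b\,\partial_tc-(\partial_t-\gamma q\Delta)\Xi={}&\lambda\Xi+b\,\Delta e^{t\Delta}c^0+b\int_0^t(1-e^{-\lambda s})\Delta e^{s\Delta}f(t-s)\,ds\\
&+\int_0^te^{-\lambda s}\!\int\Delta\Gamma_s(x-y)\big[b(x,t)-b(y,t-s)\big]f(y,t-s)\,dy\,ds .
\end{aligned}
$$

The first two terms are bounded by $C+C/t$. The third is bounded by
$$C\int_0^t\min(1,\lambda s)\frac{ds}s\le C\log(2+\lambda T).$$
By (10), the fourth is bounded by $C\int_0^t(st)^{-1/2}ds\le C$. Hence, uniformly in $q$,

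$$
|(\partial_t-\gamma q\Delta)\Xi-G_c(q,c)\partial_tc|\le C\big(\log(2+\lambda T)+1/t\big). \tag{17}
$$

*Substituting the pressure.* Put $Z(x,t)=\Xi(x,t;p(x,t))$. With all derivatives of $\Xi$ evaluated at $q=p$,

$$
\mathcal LZ-(\partial_t\Xi-\gamma p\Delta\Xi)=\Xi_q\,\mathcal Lp-\gamma p\,\Xi_{qq}|\nabla p|^2-2\gamma p\,\nabla\Xi_q\cdot\nabla p-2(\gamma+1)\nabla\Xi\cdot\nabla p .
$$

By (12) and (16), the right side is at most $C\Lambda^{-1/2}(1+|\nabla p|^2)$ in absolute value. Fix $\Lambda$ so that $C\Lambda^{-1/2}\le\beta/2$, and apply (17). ∎

### Step 4. Comparison

Let $u=Z-w$. Since $2|Zu|\le u^2/4+4Z^2$ and $\gamma|Z|\le C$, inequality (13) and Lemma 4 give

$$
\mathcal N[u]:=\mathcal Lu+\gamma u\big(\tfrac34u+G-pG_p\big)\le C_1\ell(t). \tag{18}
$$

We compare $u$ with $g=A(t)/(p+\kappa)$, where $A>0$. By (12),

$$
\mathcal Lg=\frac{A'}{p+\kappa}-\frac{\gamma g\,pG}{p+\kappa}+\frac{g|\nabla p|^2}{p+\kappa}\Big(2\gamma+1-\frac{2\gamma p}{p+\kappa}\Big).
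$$

The last term is nonnegative, so

$$
\mathcal N[g]\ge\frac{A'}{p+\kappa}+\frac{\gamma A}{(p+\kappa)^2}\Big(\frac34A+\kappa G+\beta p^2\Big).
$$

For (a), take $A=N(\kappa+\ell/\gamma)$. For (c), take $A=N\ell/\gamma$. In both cases $A\ge N/(\gamma t)$ and $A'=-N/(\gamma t^2)$. If $N\ge4(p_H+1)$, then $|A'|(p+\kappa)\le\gamma A^2/4$, and so

$$
\mathcal N[g]\ge\frac{\gamma A}{(p+\kappa)^2}\Big(\frac A2+\kappa G+\beta p^2\Big).
$$

In both cases we can make the bracket at least $\frac\beta2(\kappa^2+p^2)\ge\frac\beta4(p+\kappa)^2$.

- In case (a), it suffices that $N\ge2\bar G+\beta$.
- In case (c), we have $G\ge\sigma-L_1p$ with $L_1=\max|G_p|$. Thus
$$\kappa G+\beta p^2\ge\kappa\sigma-\frac{\kappa^2L_1^2}{2\beta}+\frac\beta2p^2,$$
and it suffices to fix $\kappa=\kappa(\sigma,\beta,L_1)$ small.

Therefore $\mathcal N[g]\ge\frac\beta4N\ell\ge C_1\ell$ for $N$ large. In case (a), $N$ does not depend on $\kappa$.

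The function $u$ is bounded, while $g\to\infty$ uniformly as $t\downarrow0$. On each strip $\mathbb R^d\times[t_1,T]$ with $t_1>0$, the difference $u-g$ is a bounded subsolution of a linear parabolic equation with bounded coefficients. The maximum principle gives $u\le g$. So $-w\le g+C\gamma^{-6}$, which proves (a) and (c).

In case (b), both $|\nabla c|$ and $|\Delta e^{t\Delta}c^0|$ are bounded. Hence (18) holds with $\log\gamma$ in place of $\ell$. Take $\kappa=1$ and $A\equiv N$. For $N$ large we have $u\le g$ at $t=0$ and $\mathcal N[g]\ge\beta\gamma N/4\ge C_1\log\gamma$. The same comparison proves (b). ∎

## 4. Proof of Theorem 2

Fix $\tilde\gamma\ge\gamma$. Plain letters refer to the solution with exponent $\gamma$, and tildes to the solution with exponent $\tilde\gamma$. Set

$$
\eta=\gamma^{-2},\qquad\delta=t_0=\gamma^{-5},\qquad h=\gamma^{-1/2},\qquad E=\mathcal E_\gamma+e_{\tilde\gamma}.
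$$

Choose smooth probability densities $\psi$, supported in $B_\eta$, and $\chi$, supported in $(0,h)$, with
$$\|\Delta\psi\|_{L^1}\le C\eta^{-2},\qquad \|\chi'\|_{L^1}\le C/h .$$
A star denotes a shift: $n^*(x,t)=n(x+z,t+s)$. Brackets $\langle\cdot\rangle$ denote the average against $\psi(z)\chi(s)\,dz\,ds$. **Under (P) we take $s=0$ and average only in $z$.**

### 4.1. Time derivatives

In $\{n>0\}$ we have $\partial_tn=nw+\nabla n\cdot\nabla p\ge nw$ and $\partial_tp\ge\gamma pw$. Theorem 1, applied on $(0,T+1)$, gives there

$$
\partial_tn\ge-C\Big(1+\frac1{\gamma t}\Big),\qquad\partial_tp\ge-C\ell,\qquad v\,\partial_tn\ge-\frac{C\ell}\gamma. \tag{19}
$$

Under (P) it also gives

$$\partial_tn\ge-C\ell/\gamma\qquad(t<T).\tag{20}$$

For fixed $x$, the function $t\mapsto(n-\varepsilon)_+$ is locally Lipschitz on $t>0$, with derivative $\mathbf 1_{n>\varepsilon}\partial_tn$. Let $\varepsilon\to0$, using (19) and monotone convergence. We find that $n(x,\cdot)$ is locally absolutely continuous, with variation bounded uniformly in $x$.

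Thus $\partial_tn$ and $\Delta v$ are integrable for $t$ away from $0$, and (19)–(20) hold almost everywhere.

Now use $|a|=a+2a_-$, together with $\int\partial_tn\,dx=\int F\,dx$ and $\int_0^n\phi_\gamma\le C/\gamma$. This gives

$$
\|\partial_tn(t)\|_{L^1}\le C\Big(1+\frac1{\gamma t}\Big),\qquad\int_{t_0}^{T+1}\|\partial_tp\|_{L^1}\le C\log\gamma, \tag{21}
$$

$$
\int_{t_0}^{T+1}\!\!\int\big(v|\partial_tn|+\tilde v|\partial_t\tilde n|\big)\le C\,\frac{\log\gamma}\gamma. \tag{22}
$$

For the term with tildes we used $(\log\tilde\gamma+\log\gamma)/\tilde\gamma\le C\log\gamma/\gamma$.

### 4.2. The reaction term and the shifts

**Lemma 5.** Consider two states in the admissible range, with exponents at least $\gamma$. Let $S=\operatorname{sgn}(v-\tilde v+\zeta)$, where $|\zeta|\le1/\gamma$. Then
$$
S(F-\tilde F)\le-\frac\beta2|p-\tilde p|+C\big(|n-\tilde n|+|c-\tilde c|+\gamma^{-1}\big).
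$$

*Proof.* By (7), $S(p-\tilde p)\ge|p-\tilde p|-C/\gamma$. Put $m=\max(n,\tilde n)$. For some $k\in[\beta,C]$,
$$F-\tilde F=-mk(p-\tilde p)+O(|n-\tilde n|+|c-\tilde c|).$$
This proves the claim if $m\ge\frac12$. If $m<\frac12$, then $|p-\tilde p|\le2^{-\gamma}\le1/\gamma$, and the claim holds as well. ∎

**Lemma 6.** For all the shifts under consideration,

$$
\sup_{t_0\le t\le T}\|n^*-n\|_{L^1}+\int_{t_0}^T\!\!\int_\Omega\big(|p^*-p|+|c^*-c|\big)\le CE. \tag{23}
$$

Also $\|n(t)-\tilde n(t)\|_{L^1}\le CE$ for $0\le t\le t_0$.

*Proof.* Let $|z|\le\eta$. Apply Kato's inequality $\int\operatorname{sgn}(g)\Delta g\le0$ to $g=v(\cdot+z)-v$. With Lemma 5 and (9), it gives

$$
\frac d{dt}\|n(\cdot+z)-n\|_{L^1}+\frac\beta2\|p(\cdot+z)-p\|_{L^1}\le C\|n(\cdot+z)-n\|_{L^1}+\frac{C\eta}{\sqrt t}+\frac C\gamma .
$$

Initially $\|n(\cdot+z)-n\|_{L^1}\le\omega(\eta)+2e_\gamma$. Gronwall's lemma and (9) therefore bound the effect of spatial shifts by $CE$ on all of $[0,T]$. The same holds for $\tilde n$.

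Time shifts occur only when (P) is not assumed. By (21) and (9), they contribute at most $C(h\log\gamma+\gamma^{-1}\log\gamma)\le C\mu_\gamma$. This proves (23).

For $t\le t_0$, the equation gives
$$\|\psi*(n(t)-n^0_\gamma)\|_{L^1}\le Ct_0\eta^{-2}=C/\gamma.$$
Together with the bound on spatial shifts, this yields $\|n(t)-n^0_\gamma\|_{L^1}\le CE$. The same holds for $\tilde n$, and the last claim follows. ∎

### 4.3. Matching the two diffusion laws

Define $a,\tilde a$ by $\phi_\gamma(a)=\phi_{\tilde\gamma}(\tilde a)=\delta$, and let $\nu=\frac{\gamma+1}{\tilde\gamma+1}\le1$. Set

$$
\theta(\xi)=\begin{cases}\tilde a\,\xi/a,&\xi\le a,\\ \tilde a\,(\xi/a)^\nu,&\xi\ge a,\end{cases}
\qquad
\Theta(V)=\begin{cases}\delta(V/\delta)^{1/\nu},&V\le\delta,\\ V,&V\ge\delta.\end{cases}
$$

Both maps are increasing, Lipschitz and piecewise $C^1$. They satisfy
$$\phi_{\tilde\gamma}\circ\theta=\Theta\circ\phi_\gamma,\qquad |\Theta(V)-V|\le\delta .$$

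The numbers $a$ and $\tilde a$ lie in $[\delta^{1/(\gamma+1)},1]$. So they are bounded below by a positive constant, and are within $C\log\gamma/\gamma$ of $1$. Since $n\le n_H:=p_H^{1/\gamma}\le1+C/\gamma$, we obtain

$$
0<\theta'\le C,\qquad\sup_{[0,n_H]}|\theta(\xi)-\xi|\le\int_0^{n_H}|1-\theta'|\le C\,\frac{\log\gamma}\gamma. \tag{24}
$$

The next lemma handles all the diffusion terms. We write $[V]=(V-2\delta)_+$.

**Lemma 7.** Let $V,U\in H^1(\mathbb R^d)$ take values in $[0,M]$, vanish outside $\Omega$, and satisfy $\Delta V,\Delta U\in L^1$. Write $V=V(y)$, $U=U(x)$ and $\psi=\psi(y-x)$. Set
$$
S=\operatorname{sgn}(\Theta(V)-U),\qquad W=\min([V],[U]),
$$
$$
X=[V]-W(1+S),\qquad Y=[U]-W(1-S).
$$
Then
$$
\iint\Big(\big|\nabla[V]-\nabla[U]\big|^2+MS(\Delta V-\Delta U)+X\Delta V+Y\Delta U\Big)\psi\,dx\,dy\le CM\delta\eta^{-2}.
$$

*Proof.* Let $S_j$ be smooth, odd and nondecreasing, and equal to $\operatorname{sgn}$ outside $(-\delta/j,\delta/j)$. Below, $S_j$ and $S_j'$ are evaluated at $\Theta(V)-U$. We write $\nabla\psi=\nabla_y\psi=-\nabla_x\psi$.

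*The dissipation.* Integration by parts gives

$$
\iint S_j(\Delta V-\Delta U)\psi=-\iint S_j'\big(\Theta'(V)|\nabla V|^2+|\nabla U|^2\big)\psi-\iint S_j(\nabla V+\nabla U)\cdot\nabla\psi .
$$

In the last integral split $V=[V]+\min(V,2\delta)$, and likewise $U$. We have
$$S_j\nabla\min(V,2\delta)=\nabla_y\int_0^{\min(V,2\delta)}S_j(\Theta(\xi)-U)\,d\xi .$$
The primitive is bounded by $2\delta$ and vanishes for $y\notin\Omega$. After another integration by parts, this piece contributes at most $C\delta\|\Delta\psi\|_{L^1}$. The piece with $\min(U,2\delta)$ is bounded in the same way.

Integrate the piece with $\nabla[V]$ by parts in $x$, and the piece with $\nabla[U]$ by parts in $y$. The result is
$$\iint S_j(\Delta V-\Delta U)\psi\le-\iint S_j'\,\mathcal Q\,\psi+C\delta\eta^{-2},$$
where
$$
\mathcal Q=\Theta'(V)|\nabla V|^2+|\nabla U|^2-\big(\mathbf 1_{V>2\delta}+\Theta'(V)\mathbf 1_{U>2\delta}\big)\nabla V\cdot\nabla U .
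$$

Consider a point where $S_j'\ne0$. If $V\le\delta$, then $U<2\delta$ and the mixed term vanishes. If $V>\delta$, then $\Theta'(V)=1$ and the mixed coefficient is $0$, $1$ or $2$. In all cases $\mathcal Q\ge\mathbf 1_{W>0}|\nabla V-\nabla U|^2$. Thus

$$
\iint S_j(\Delta V-\Delta U)\psi\le-\mathcal D_j+C\delta\eta^{-2},\qquad\mathcal D_j:=\iint_{W>0}S_j'|\nabla V-\nabla U|^2\psi. \tag{25}
$$

*The gradient.* Define $X_j,Y_j$ like $X,Y$, with $S_j$ in place of $S$. Let $D=\nabla_x+\nabla_y$. Since $D\psi=0$,
$$\iint(X_j\Delta V+Y_j\Delta U)\psi=-\iint(DX_j\cdot\nabla V+DY_j\cdot\nabla U)\psi .$$
On $\{W>0\}$ we have $\Theta(V)=V$. Expanding the derivatives therefore gives

$$
\iint(X_j\Delta V+Y_j\Delta U+T_j)\psi=\iint WS_j'|\nabla V-\nabla U|^2\psi\le M\mathcal D_j, \tag{26}
$$

where
$$T_j=|\nabla[V]|^2+|\nabla[U]|^2-DW\cdot\big((1+S_j)\nabla V+(1-S_j)\nabla U\big).$$

As $j\to\infty$, the last product tends almost everywhere to $2\nabla[V]\cdot\nabla[U]$:

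- On $\{W=0\}$, both expressions vanish.
- On $\{V>U>2\delta\}$, we have $S=1$ and $DW=\nabla U$. The set $\{U>V>2\delta\}$ is symmetric.
- On $\{V=U>2\delta\}$, we have $DW=\nabla V=\nabla U$ almost everywhere.

Hence $T_j\to|\nabla[V]-\nabla[U]|^2$. Add $M$ times (25) to (26), so that $\mathcal D_j$ cancels. Dominated convergence finishes the proof. ∎

### 4.4. The main inequality

Apply Lemma 7 with $V=v(\cdot,t+s)$, $U=\tilde v(\cdot,t)$ and $y=x+z$. Then
$$S=\operatorname{sgn}(\theta(n^*)-\tilde n),\qquad\Delta V=\partial_tn^*-F^*,\qquad\Delta U=\partial_t\tilde n-\tilde F .$$

From the definitions, $|X|\le v^*$, $|Y|\le\tilde v$ and $X+Y=|[v^*]-[\tilde v]|$. Writing $XF^*+Y\tilde F=(X+Y)F^*+Y(\tilde F-F^*)$ and using (7), we get
$$
|XF^*+Y\tilde F|\le C_2\big(|p^*-\tilde p|+|n^*-\tilde n|+|c^*-\tilde c|+\gamma^{-1}\big),
$$
where $C_2$ does not depend on $M$.

Fix a constant $M$ that bounds $v$ and $\tilde v$ and satisfies $M\beta/2\ge C_2+1$. Use Lemma 5, estimate (22) and $\delta\eta^{-2}=1/\gamma$. For $t_1\in[t_0,T]$ we obtain

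$$
\begin{aligned}
&\Big\langle\int_{t_0}^{t_1}\!\!\int_\Omega\Big(\big|\nabla[v^*]-\nabla[\tilde v]\big|^2+|p^*-\tilde p|+MS\,\partial_t(n^*-\tilde n)\Big)\Big\rangle\\
&\qquad\le C\Big\langle\int_{t_0}^{t_1}\!\!\int_\Omega\big(|n^*-\tilde n|+|c^*-\tilde c|\big)\Big\rangle+C\,\frac{\log\gamma}\gamma .
\end{aligned}\tag{27}
$$

By the chain rule,
$$
S\,\partial_t(n^*-\tilde n)=\partial_t|\theta(n^*)-\tilde n|+\mathcal R,\qquad\mathcal R=S\,(1-\theta'(n^*))\,\partial_tn^* .
$$
We claim that

$$\Big|\Big\langle\int_{t_0}^{t_1}\!\!\int_\Omega\mathcal R\Big\rangle\Big|\le C\mu_\gamma.\tag{28}$$

*The general case.* We have $\partial_tn^*=\partial_sn^*$, and $\tilde n$ does not depend on $s$. So $\mathcal R=\partial_sJ$, where
$$
J=\int_0^{n^*}\operatorname{sgn}(\theta(\xi)-\tilde n)\,(1-\theta'(\xi))\,d\xi .
$$
By (24), $|J|\le C\log\gamma/\gamma$. Integration by parts against $\chi(s)$ gives $|\langle\mathcal R\rangle|\le C\log\gamma/(\gamma h)=C\mu_\gamma$.

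*Under (P).* Here $s=0$. For each $x$ and $z$, estimates (24) and (20) give
$$
\begin{aligned}
\int_{t_0}^{t_1}|\mathcal R|\,dt&\le\int_{t_0}^{t_1}|1-\theta'(n^*)|\big(\partial_tn^*+2(\partial_tn^*)_-\big)\,dt\\
&\le\int_0^{n_H}|1-\theta'|+\frac C\gamma\int_{t_0}^T\ell\le C\,\frac{\log\gamma}\gamma .
\end{aligned}
$$
This proves (28).

Now define
$$y_1(t)=\|n(t)-\tilde n(t)\|_{L^1}+\int_0^t\|p-\tilde p\|_{L^1},\qquad y_2(t)=\|c(t)-\tilde c(t)\|_{L^1}.$$
Insert (28) in (27). Remove $\theta$ using (24). Use Lemma 6 to remove the shifts from all terms except the gradient term, and to bound the contribution at time $t_0$. This gives

$$
y_1(t_1)+\Big\langle\int_{t_0}^{t_1}\!\!\int\big|\nabla[v^*]-\nabla[\tilde v]\big|^2\Big\rangle\le CE+C\int_0^{t_1}(y_1+y_2). \tag{29}
$$

For $t\le t_0$, Lemma 6 gives $y_1(t)\le CE$ directly. Duhamel's formula for $c-\tilde c$ gives
$$y_2(t)\le E+Cy_1(t)+C\int_0^t(y_1+y_2).$$
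By Gronwall's lemma,

$$\sup_{[0,T]}(y_1+y_2)\le CE.\tag{30}$$

### 4.5. The pressure gradient

In this subsection $\|\cdot\|$ is the norm of $L^2(\mathbb R^d\times(t_0,T))$. By (29), (30) and Jensen's inequality,
$$\|\langle\nabla[v^*]\rangle-\nabla[\tilde v]\|^2\le CE .$$
The case $\tilde\gamma=\gamma$ of this estimate reads $\|\langle\nabla[v^*]\rangle-\nabla[v]\|^2\le C\mathcal E_\gamma$. Hence

$$\|\nabla[v]-\nabla[\tilde v]\|^2\le CE.\tag{31}$$

It remains to pass from $[v]$ to $p$. Test $\Delta p\ge-C(1+\frac1{\gamma t})$ against $\min(p,k)$, for $k>0$. This gives
$$\int_{t_0}^T\!\!\int_{\{p\le k\}}|\nabla p|^2\le Ck .$$
In particular $\|\nabla p\|\le C$.

On $\{v\le2\delta\}$ we have $\nabla[v]=0$ and $p\le(3\delta)^{2/3}\le C/\gamma$. On $\{v>2\delta\}$ we have $\nabla[v]=n\nabla p$ and $|n-1|\le C\log\gamma/\gamma$. Therefore $\|\nabla p-\nabla[v]\|^2\le C/\gamma$. Also, by (8),
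$$\int_0^{t_0}\!\!\int|\nabla p|^2\le C/\gamma .$$

Both bounds hold for $\tilde p$ as well. With (31), they give

$$\|\nabla p-\nabla\tilde p\|^2_{L^2(Q_T)}\le CE.\tag{32}$$

### 4.6. The limit

Since $\mathcal E_\gamma\to0$, estimates (30) and (32) show that the family is Cauchy in the norms of Theorem 2. Letting $\tilde\gamma\to\infty$ gives the stated error bound. Strong convergence lets us pass to the limit in the two evolution equations. Relation (4) follows from (7) and $n\le n_H$.

Finally, let $\zeta\in C_c^\infty(Q_T)$. By (22),
$$
\iint\big(-|\nabla v|^2\zeta-v\nabla v\cdot\nabla\zeta+vF\zeta\big)=\iint\zeta\,v\,\partial_tn\longrightarrow0 .
$$
In $L^2(Q_T)$ we have $v\to p_\infty$ and $\nabla v=n\nabla p\to n_\infty\nabla p_\infty=\nabla p_\infty$. Hence
$$
\iint\big(-|\nabla p_\infty|^2\zeta-p_\infty\nabla p_\infty\cdot\nabla\zeta+p_\infty G(p_\infty,c_\infty)\zeta\big)=0,
$$
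which is (5). ∎

## 5. Proof of Theorem 3

**(a)** Take a sequence realizing the lower limit, along which $p_\gamma\to p_\infty$ almost everywhere. On $\{p_\infty>0\}$ we have $n_\infty=1$, and so
$$\gamma|n_\gamma-n_\infty|=\gamma|p_\gamma^{1/\gamma}-1|\to|\log p_\infty| .$$
By Fatou's lemma, the lower limit is at least $\iint_{\{p_\infty>0\}}|\log p_\infty|$. This is positive, because a nonzero function in $H^1(\mathbb R^d)$ cannot take only the values $0$ and $1$.

**(b)** Let $r=e^{-\bar GT/d}/(5\gamma)$. Let $A_\gamma$ be the union of the balls $B_r(x_j)$ with $x_j\in\gamma^{-1}\mathbb Z^d\cap B_1$. Then $|A_\gamma|\ge1/C$, and $A_\gamma$ has perimeter at most $C\gamma$. So $e_\gamma=0$ and $\omega(\gamma^{-2})\le C/\gamma$.

Condition (P) holds with $\sigma=G(0,c_Be^{-LT})$. Keep the data fixed and let the exponent tend to infinity in (20). This shows that $n_\infty$ is nondecreasing in time. Hence $n_\infty(T)=1$ on $A_\gamma$.

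For the exponent $\gamma$, use the barrier (11) with this $r$. Here $\tau$ is a constant multiple of $\gamma^{-3}$, so
$$R(T)=\frac{2+o(1)}{5\gamma}<\frac1{2\gamma}$$
for large $\gamma$. The translates $\Pi(\cdot-x_j,t)$ therefore have disjoint supports up to time $T$. Their sum is a supersolution that lies above the initial pressure. It follows that $p_\gamma(T)\le C\gamma^{-2}$, and hence
$$
n_\gamma(T)\le(C\gamma^{-2})^{1/\gamma}\le1-\frac{\log\gamma}\gamma
$$
for large $\gamma$. Integrating over $A_\gamma$ gives the lower bound. ∎

## References

[AB] D. G. Aronson, P. Bénilan, *Régularité des solutions de l'équation des milieux poreux dans $\mathbb R^N$*, C. R. Acad. Sci. Paris 288 (1979), A103–A105.

[BP] F. Bouchut, B. Perthame, *Kružkov's estimates for scalar conservation laws revisited*, Trans. Amer. Math. Soc. 350 (1998).

[BPS] G. Bevilacqua, B. Perthame, M. Schmidtchen, *The Aronson–Bénilan estimate in Lebesgue spaces*, Ann. Inst. H. Poincaré C 40 (2023), 259–286.

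[Ca] J. Carrillo, *Entropy solutions for nonlinear degenerate problems*, Arch. Ration. Mech. Anal. 147 (1999).

[CG] B. Cockburn, G. Gripenberg, *Continuous dependence on the nonlinearities of solutions of degenerate parabolic equations*, J. Differential Equations 151 (1999).

[CGS] J. A. Carrillo, P. Gwiazda, J. Skrzeczkowski, *A new formula for the Wasserstein distance between solutions to (nonlinear) continuity equations*, arXiv:2603.25634.

[CJK] C. Collins, M. Jacobs, I. Kim, *Free boundary regularity for tumor growth with nutrients and diffusion*, arXiv:2309.05971.

[CKM] C. Collins, I. Kim, S. Munoz, *Space-time geometry of Hele-Shaw flow*, arXiv:2608.16509.

[DB] E. DiBenedetto, *Continuity of weak solutions to a general porous medium equation*, Indiana Univ. Math. J. 32 (1983).

[DDP] N. David, T. Dębiec, B. Perthame, *Convergence rate for the incompressible limit of nonlinear diffusion–advection equations*, Ann. Inst. H. Poincaré C 40 (2023), 511–529.

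[DMS] N. David, A. R. Mészáros, F. Santambrogio, *Improved convergence rates for the Hele-Shaw limit in the presence of confining potentials*, arXiv:2405.07227.

[DP] N. David, B. Perthame, *Free boundary limit of a tumor growth model with nutrient*, J. Math. Pures Appl. 155 (2021), 62–82; arXiv:2003.10731.

[GKM] N. Guillen, I. Kim, A. Mellet, *A Hele-Shaw limit without monotonicity*, Arch. Ration. Mech. Anal. 243 (2022), 829–868.

[Ku] N. N. Kuznetsov, *Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation*, USSR Comput. Math. Math. Phys. 16 (1976).

[LSU] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

[LX] J.-G. Liu, X. Xu, *Existence and incompressible limit of a tissue growth model with autophagy*, SIAM J. Math. Anal. 53 (2021), 5215–5242.

[PQV] B. Perthame, F. Quirós, J. L. Vázquez, *The Hele-Shaw asymptotics for mechanical models of tumor growth*, Arch. Ration. Mech. Anal. 212 (2014), 93–127.

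[PS] I. Pinheiro, F. Santambrogio, *Sharp convergence rate for stationary states of the porous medium equation*, arXiv:2610.19086.

[TZ] J. Tong, Y. P. Zhang, *Convergence of free boundaries in the incompressible limit of tumor growth models*, J. Math. Pures Appl. (2025), 103752; arXiv:2403.05804.

[V] J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford University Press, 2007.
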